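# Normalizers of parabolic subgroups of spherical Artin groups, by one greatest common divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godelle proved that in an Artin–Tits group of spherical type, the normalizer of a standard parabolic subgroup equals its commensurator, the centralizer of its central Garside element, and the product of the subgroup with its quasi-centralizer. We give a simpler proof of this theorem and of the stronger conjugacy criterion behind it. The required conjugator is obtained as a single greatest common divisor. No ribbons or normal forms are used.

## 1. The theorem and what is new

Let $A$ be the Artin–Tits group with finite generating set $S$ and relations $sts\cdots=tst\cdots$, with $m_{st}\ge 2$ letters on each side, for $s\ne t$. We assume that $A$ is of *spherical type*: its Coxeter group $W$ is finite.

For $X\subseteq S$, let $A_X$ and $A_X^+$ be the subgroup and submonoid generated by $X$. Elements of $A^+=A_S^+$ are called *positive*. Let $\Delta_X$ be the least common multiple of $X$, with $\Delta_\emptyset=1$. The *quasi-centralizer* of $A_X$ is
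$$Q_X=\{q\in A: q^{-1}Xq=X\}.$$
The *commensurator* $\operatorname{Com}_A(A_X)$ consists of those $g$ for which $A_X\cap gA_Xg^{-1}$ has finite index in both $A_X$ and $gA_Xg^{-1}$. We write $Z$ and $N$ for centralizers and normalizers.

**Theorem 1** (Godelle [G1, Théorème 0.1]). *Let $X$ be any subset of $S$, and let $\epsilon\in\{1,2\}$ be minimal such that $\Delta_X^\epsilon$ is central in $A_X$. Then*
$$Z_A(\Delta_X^\epsilon)=\operatorname{Com}_A(A_X)=N_A(A_X)=A_X\cdot Q_X.$$

**Theorem 2** (Godelle [G1, Proposition 2.1]). *Let $X,Y\subseteq S$, $g\in A$ and $k\in\mathbb Z\setminus\{0\}$. The following are equivalent:*

1. $g^{-1}A_Xg\subseteq A_Y$;
2. $g^{-1}\Delta_X^k\,g\in A_Y$;
3. *$g=qy$ for some $y\in A_Y$ and some $q\in A$ with $q^{-1}Xq\subseteq Y$.*

### Previous proofs

For braid groups, results of this kind are due to Fenn, Rolfsen and Zhu [FRZ] and to Rolfsen [R]. Paris [P, Theorem 5.1] proved Theorem 1 for irreducible $X$, and Godelle removed that hypothesis.

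Godelle's proof is the simplest earlier one I know. Beyond the basic divisibility theory, it has three ingredients.

- Charney's normal form $ab^{-1}$, with its minimality property and its compatibility with parabolic subgroups, reduces the problem to the monoid.
- The *elementary ribbons* $\Delta_{X\cup\{t\}}\Delta_X^{-1}$ are introduced. One uses that they end in $t$ and conjugate $X$ into $S$.
- Two nested inductions factor the conjugator into elementary ribbons [G1, Lemme 2.2]. The inner induction, on $k$, splits off one ribbon. The outer one, on length, restarts with a new subset $X$.

Later work in spherical type quotes Theorem 2 [C, CGGW], and extensions to Garside groups continue to use elementary ribbons [G2, GM].

Blufstein and Paris [BP] proved Corollary 3 below for all Artin groups, using a retraction of the Salvetti complex; see also [DGM]. Their argument starts from condition (1). It does not treat the passage from the single element $\Delta_X^k$ to the whole subgroup, which is what the centralizer and commensurator statements need. The theorems on intersections of parabolic subgroups, in spherical type [CGGW] and recently in general [O], use much heavier methods.

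### What is new

The statements are Godelle's. The contribution here is a proof that needs none of the three ingredients above. It rests on the following observation. For **every** positive $h$, the element
$$r=\gcd\{ah: a\in A_X^+\}$$
conjugates $X$ into $S$, simply because the set $A_X^+h$ is stable under left multiplication by $X$. When $h$ is a shortest positive element of a double coset satisfying (2), we show that $r=h$. The reason is that the least common multiple of two distinct generators $s,t$ begins with $st$.

These are Steps 2 and 3 of Section 3, and I have not found them in the literature. The use of a reduced positive double coset representative, and the deduction of Theorem 1 from Theorem 2, follow [G1]. Step 2 is related to two known ideas: sets of positive conjugators are closed under gcds [FG, G2], and quasi-central elements can be built as lcms indexed by a whole monoid [Pi].

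## 2. Standard background

Let $\ell:A\to\mathbb Z$ be the homomorphism sending each generator to $1$. On $A^+$ it is the word length. Write $u\preceq v$, and call $u$ a *prefix* of $v$, if $u^{-1}v\in A^+$. This partial order is invariant under left multiplication.

Theorems 1 and 2 use only the following facts of Brieskorn–Saito [BS] and Deligne [D]. All three are also used in [G1].

- **(F1)** $(A,\preceq)$ is a lattice, with meet (gcd) $\wedge$ and join (lcm) $\vee$. For distinct $s,t\in S$, the join $s\vee t$ is $sts\cdots$ with $m_{st}$ letters. In particular, $st\preceq s\vee t$.
- **(F2)** Positive words representing the same element are connected by the defining relations, so they involve the same letters.
- **(F3)** $\Delta_X$ lies in $A_X^+$, and $\Delta_X^2$ is central in $A_X$.

We record four routine consequences.

**(a)** *If $a\in A_X$, then $\Delta_X^{2n}a=a\Delta_X^{2n}\in A_X^+$ for all large $n$.* Indeed, $s^{-1}\Delta_X\in A_X^+$ for $s\in X$ by (F2), so each central factor $\Delta_X^2$ absorbs one inverse letter of $a$.

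**(b)** *If $1\preceq p\preceq y$ and $y\in A_Y$, then $p\in A_Y^+$.* By (a), $y\preceq\Delta_Y^{2n}$ for some $n$. Now apply (F2).

**(c)** *Every coset $gA_Y$ is closed under $\wedge$.* By left invariance and (a), it suffices to consider two elements of $A_Y^+$. Their meet lies in $A_Y^+$ by (b).

**(d)** *Every nonempty set of positive elements has a meet in $A$.* Among the meets of its nonempty finite subsets, take one of least length. Meeting it with a further element of the set cannot change it.

## 3. Proof of Theorem 2

The implications (3) ⇒ (1) ⇒ (2) are clear. Assume (2), and put $\delta=\Delta_X^{2|k|}$.

Multiplying $g$ by a power of the central element $\Delta_S^2$ affects neither (2) nor (3). So by (a) we may assume that $g$ is positive. Let $h$ be a shortest positive element of $A_XgA_Y$. Since $\delta$ is central in $A_X$, we have $h^{-1}\delta h\in A_Y$.

We show that $h^{-1}Xh\subseteq Y$. This gives $g\in A_XhA_Y=hA_Y$, which is (3).

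**Step 1: $h\preceq\delta^nh$ for all $n\ge0$.**

Both $h$ and $\delta^nh$ are positive elements of $hA_Y$. By (c), so is $h\wedge\delta^nh$. This is a prefix of $h$, so it equals $h$ by minimality.

**Step 2: the element $r=\bigwedge_{a\in A_X^+}ah$ conjugates $X$ into $S$.**

The meet exists by (d), and $1\preceq r\preceq h$. For $s\in X$, the element $sr=\bigwedge_a sah$ is the meet of a subfamily, so $r\preceq sr$. Thus $s':=r^{-1}sr$ is positive. Since $\ell(s')=1$, it lies in $S$.

**Step 3: $r=h$.**

Suppose not, and choose $t\in S$ with $rt\preceq h$. For every $s\in X$ we have $s'\ne t$. Otherwise $s\preceq sr=rt\preceq h$, and $s^{-1}h$ would be a shorter positive element of the double coset. So (F1) gives
$$srt=rs't\preceq r(s'\vee t)=sr\vee rt.$$
For every $a\in A_X^+$ we also have $sr\preceq sah$. Therefore
$$rt\preceq sah\quad\Longrightarrow\quad srt\preceq sah\quad\Longrightarrow\quad rt\preceq ah.\tag{$*$}$$

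Now fix $a\in A_X^+$. By (a), $\delta^n=ba$ for some $n\ge 0$ and $b\in A_X^+$. Step 1 gives $rt\preceq h\preceq bah$. Erasing the letters of $b$ one at a time by $(*)$ leaves $rt\preceq ah$. As $a$ was arbitrary, $rt\preceq r$, which is absurd.

**Conclusion.** By Steps 2 and 3, $h^{-1}Xh\subseteq S$, so $h^{-1}A_X^+h\subseteq A^+$. For $s\in X$ we have $s^{-1}\delta\in A_X^+$. Hence the generator $h^{-1}sh$ is a prefix of $h^{-1}\delta h\in A_Y$, and it lies in $Y$ by (b). ∎

## 4. Proof of Theorem 1

The group $Q_X$ normalizes $A_X$, so $A_XQ_X=Q_XA_X$ is a subgroup. Conjugation by $q\in Q_X$ is an automorphism of $A_X^+$ permuting $X$, so it fixes the least common multiple $\Delta_X$. Put
$$E=\{g\in A: g^{-1}\Delta_X^kg\in A_X\text{ for some }k\ge1\}.$$
Then
$$A_XQ_X\subseteq Z_A(\Delta_X^\epsilon)\subseteq E,\qquad A_XQ_X\subseteq N_A(A_X)\subseteq\operatorname{Com}_A(A_X)\subseteq E.$$
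The last inclusion holds because a subgroup of finite index in $A_X$ contains a positive power of $\Delta_X$.

Since $X$ is finite, $q^{-1}Xq\subseteq X$ implies $q\in Q_X$. So Theorem 2 with $Y=X$ gives $E\subseteq Q_XA_X$, and all the inclusions are equalities. ∎

In [G1] the normalizer is defined by the one-sided condition $gA_Xg^{-1}\subseteq A_X$. This defines the same set, since it implies $g^{-1}\in E=N_A(A_X)$.

## 5. The other spherical-type theorems of [G1]

The proof of the main theorem is complete. For convenience we also derive the two other theorems on spherical type stated in the introduction of [G1]. Its Théorème 0.5, on ribbon factorizations in arbitrary Artin monoids, is a separate result that we neither use nor reprove.

**Corollary 3** ([G1, Théorème 0.2]). *If $g^{-1}A_Xg\subseteq A_Y$, then $g^{-1}A_Xg=y^{-1}A_Ry$ for some $R\subseteq Y$ and $y\in A_Y$.*

*Proof.* Write $g=qy$ as in Theorem 2, and take $R=q^{-1}Xq$. ∎

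For the last statement, identify $S$ with its image in $W$. Let $W_X$ be the subgroup generated by $X$, and let $|w|$ denote length in $W$. We use two standard facts [B, Chapter IV, §1 and its exercises].

- All reduced words for $w\in W$ define the same element $\widehat w\in A^+$, and $\widehat w\in A_X^+$ if $w\in W_X$.
- If $w$ is shortest in $wW_X$, then $|wu|=|w|+|u|$ for all $u\in W_X$. The symmetric statement holds for $W_Xw$.

**Corollary 4** ([G1, Théorème 0.3]).
$$N_A(A_X)/\bigl(Z_A(A_X)A_X\bigr)\;\cong\;N_W(W_X)/\bigl(Z_W(W_X)W_X\bigr).$$

*Proof.* For a subgroup $H$ of $A$ or of $W$, let $\Pi(H)$ be the group of permutations of $X$ induced by those $x\in H$ with $xXx^{-1}=X$.

The left side is the image of $N_A(A_X)$ in $\operatorname{Out}(A_X)$. By Theorem 1 this is the image of $Q_X$. An automorphism of $A_X$ is determined by its values on $X$, so this image is $\Pi(A)/\Pi(A_X)$.

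Next, let $w\in N_W(W_X)$ be shortest in its coset $wW_X=W_Xw$. For $s\in X$,
$$|wsw^{-1}|+|w|=|ws|=|w|+1,$$
so $wXw^{-1}=X$. The same reasoning then identifies the right side with $\Pi(W)/\Pi(W_X)$.

Projection to $W$ gives $\Pi(A)\subseteq\Pi(W)$ and $\Pi(A_X)\subseteq\Pi(W_X)$. For the reverse inclusions, it suffices to show that $ws=tw$ implies $\widehat ws=t\widehat w$ when $s,t\in S$. Put $v=ws=tw$. If $|v|>|w|$, both sides equal $\widehat v$. Otherwise $\widehat w=\widehat vs=t\widehat v$, and both sides equal $t\widehat vs$. ∎

## References

[B] N. Bourbaki, *Groupes et algèbres de Lie, Chapitres 4–6*, Hermann, 1968.

[BP] M. A. Blufstein and L. Paris, Parabolic subgroups inside parabolic subgroups of Artin groups, *Proc. Amer. Math. Soc.* 151 (2023); arXiv:2204.05142.

[BS] E. Brieskorn and K. Saito, Artin-Gruppen und Coxeter-Gruppen, *Invent. Math.* 17 (1972), 245–271.

[C] M. Cumplido, On the minimal positive standardizer of a parabolic subgroup of an Artin–Tits group, *J. Algebraic Combin.* 49 (2019), 337–359.

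[CGGW] M. Cumplido, V. Gebhardt, J. González-Meneses and B. Wiest, On parabolic subgroups of Artin–Tits groups of spherical type, *Adv. Math.* 352 (2019); arXiv:1712.06727.

[D] P. Deligne, Les immeubles des groupes de tresses généralisés, *Invent. Math.* 17 (1972), 273–302.

[DGM] F. Digne, E. Godelle and J. Michel, Retraction to a parabolic subgroup and applications, arXiv:2407.07459.

[FG] N. Franco and J. González-Meneses, Conjugacy problem for braid groups and Garside groups, *J. Algebra* 266 (2003), 112–132.

[FRZ] R. Fenn, D. Rolfsen and J. Zhu, Centralisers in the braid group and singular braid monoid, *Enseign. Math.* 42 (1996), 75–96.

[G1] E. Godelle, Normalisateurs et groupes d'Artin-Tits de type sphérique, arXiv:math/0202174 (2002); published version in *J. Algebra* 269 (2003). Numbering follows the arXiv version.

[G2] E. Godelle, Parabolic subgroups of Garside groups II: ribbons, *J. Pure Appl. Algebra* 214 (2010); arXiv:0811.0751.

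[GM] J. González-Meneses and I. Marin, Parabolic subgroups of complex braid groups, arXiv:2208.11938.

[O] OpenAI, Parabolic intersections in Artin groups, preprint, September 2026, github.com/openai/math.

[P] L. Paris, Parabolic subgroups of Artin groups, *J. Algebra* 196 (1997), 369–399.

[Pi] M. Picantin, The center of thin Gaussian groups, *J. Algebra* 245 (2001), 92–122.

[R] D. Rolfsen, Braid subgroup normalisers, commensurators and induced representations, *Invent. Math.* 130 (1997), 575–587.
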